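\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The Nash problem in dimension three]
{A short proof that the Nash map need not be surjective in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Fernex, a threefold singularity can have an essential
valuation that does not come from a maximal family of arcs. We give a short
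proof, using Koll\'ar's hypersurfaces $xy=z^2-u^m$ with $m\ge5$ odd. The
valuation is shown to be essential by looking at the quadratic terms of $x$ and
$y$ at a single point of a resolution. The argument needs no discrepancies, no
factoriality of singular varieties and no purity of exceptional loci, and it is
the same for algebraic and for analytic resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{Na} attached a divisorial valuation to each maximal family of arcs
through the singularities of a complex variety. He proved that these valuations
are essential, meaning that every resolution displays them as components of the
preimage of the singular locus, and he asked whether all essential valuations
are obtained in this way.

This is true for surfaces \cite{FP} and false in dimension at least 4
\cite{IK}. De Fernex \cite{dF} proved that it is also false in dimension 3.
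Soon afterwards Koll\'ar \cite{Kol} and Johnson and Koll\'ar \cite{JK} found
the simpler counter-examples
\[
xy=z^2-u^m,\qquad m\ge 5\text{ odd}.
\]
In these three papers the valuation is shown to be essential by the same
method, which plays discrepancies against the factoriality of a blow-up of the
singularity.

In this note we replace that method by an observation about power series. At a
suitable point of any resolution, $u$ is a local coordinate, and the equation
forces $x$ and $y$ to have the form $f^2-ug^2$. It follows that their leading
terms are squares of linear forms. The rank of these two linear forms together
with $u$ bounds the dimension of the exceptional fiber from above and the
dimension of the center of the valuation from below, and the two bounds are
equal. So the valuation is essential. One explicit deformation of an arc shows
that it is not in the image of the Nash map.

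The main result is stated as Theorem~\ref{t:main}. Its whole proof consists of
Lemmas~\ref{l:wedge} and~\ref{l:center} and Section~\ref{s:first}.
Sections~\ref{s:second} and~\ref{s:third} are complements. They recover the
statements of \cite{dF} about the two hypersurfaces studied there, including
the difference between the algebraic and the analytic problem. The final
section compares our proof with the earlier ones.

We work over $\CC$. The algebraic statements and their proofs are valid over
any algebraically closed field of characteristic zero.

\section{The Nash problem}
\label{s:nash}

Throughout, $X\subset\A^4$ is an irreducible hypersurface whose only singular
point is the origin $O$. We recall the definitions in this case; see
\cite{Na,IK} for the general one.

An arc on $X$ through $O$ is a solution of the equation of $X$ in power series
in $t$ without constant term. Taking the coefficients of the series as
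coordinates, one obtains an affine scheme $J_\infty(X,O)$. Its irreducible
components are the \emph{Nash components}. The generic point of a Nash
component, with residue field $K$, is an arc $\gamma\colon\Spec K[[t]]\to X$,
which we call its \emph{generic arc}.

A \emph{resolution} is any proper birational morphism $p\colon X'\to X$ from a
smooth variety. We do not require it to be projective, or to be an isomorphism
away from $O$. A divisorial valuation is \emph{essential} if, for every
resolution, its center on $X'$ is an irreducible component of $p^{-1}(O)$. Nash
showed that if $\gamma$ is the generic arc of a Nash component, then
$h\mapsto\ord_t\gamma^*h$ is an essential divisorial valuation. This assignment
is the \emph{Nash map}, and it is injective.

To keep a valuation out of its image we use one-parameter families of arcs, the
\emph{wedges} of Lejeune-Jalabert \cite{LJ}. We only need the following
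standard remark.

\begin{lem}
\label{l:wedge}
Let $\gamma\in K[[t]]^4$ be the generic arc of a Nash component. Let
$\Phi\in(tK[[s,t]])^4$ be a solution of the equation of $X$ that reduces to
$\gamma$ at $s=0$. Then each entry of $\Phi$ has the same order in $t$ as the
corresponding entry of $\gamma$.
\end{lem}

\begin{proof}
The coefficients of the powers of $t$ in $\Phi$ define a morphism
$\Spec K[[s]]\to J_\infty(X,O)$ that sends the closed point to $\gamma$. Being
the generic point of a component, $\gamma$ is not a specialization of any other
point. So the generic point of $\Spec K[[s]]$ is also sent to $\gamma$. Hence a
coefficient that vanishes at $s=0$ vanishes identically.
\end{proof}

\section{The analytic setting}
\label{s:analytic}

In the analytic version of the problem \cite[Section~3]{dF}, the arcs, the Nash
components and their valuations are the same as before. What changes is that a
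resolution may be any proper bimeromorphic map from a complex manifold to the
analytic space $X^\an$. This makes it harder for a valuation to be essential.
We now set up a test that applies to both kinds of resolution.

Our valuations $\val_E$ will be presented as follows. We are given a birational
morphism $\phi\colon U\to X$ from a smooth variety. One of the coordinates of
$\A^4$, called $u$, pulls back to a reduced equation of a smooth irreducible
surface $E\subset U$, and $\phi(E)=O$. We use the same letter for a function on
$X$ and for its pull-backs.

Let $p\colon X'\to X$ be an algebraic or analytic resolution. Since $p$ is
proper and $U$ is smooth, the map $\psi=p^{-1}\circ\phi$ is defined outside a
closed subvariety of codimension at least 2. In particular it is defined near
each point of a dense open subset $E^\circ\subset E$. The \emph{center} $C$ of
$\val_E$ is the smallest closed algebraic (resp., analytic) subset of $X'$
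containing $\psi(E^\circ)$. It is irreducible and lies in $p^{-1}(O)$.

Fix any point $q\in\psi(E^\circ)$, and put
\[
\Gamma=\{e\in E^\circ\mid \psi(e)=q\}.
\]

\begin{lem}
\label{l:center}
If $\dim\Gamma+\dim_q p^{-1}(O)\le 2$, then $C$ is an irreducible component of
$p^{-1}(O)$.
\end{lem}

\begin{proof}
The set $\Gamma$ is a nonempty fiber of $E^\circ\to C$, so
$\dim C\ge 2-\dim\Gamma\ge\dim_qp^{-1}(O)$. A component of $p^{-1}(O)$ that
contains $C$ passes through $q$, and is therefore equal to $C$.
\end{proof}

We will bound $\dim\Gamma$ by means of tangent vectors. For each $e\in\Gamma$,
choose an arc on $U$ through $e$ along which $u=t$. Let $\xi_e\in T_qX'$ be the
velocity of its image under $\psi$. Then $du(\xi_e)=1$, so $u$ is part of a
system of coordinates at $q$, and we can write
\[
R:=\widehat{\cO}_{X',q}=\CC[[u,v_1,v_2]].
\]
For $h\in R$, let $h^{(d)}$ be the homogeneous part of degree $d$, viewed as a
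function on $T_qX'$. Suppose that $h$ is a regular function on $X$ and that
$h=u^2a$ with $a$ regular on $U$. Along the chosen arc we have
$h=a(e)t^2+\cdots$. Therefore, for every $e\in\Gamma$,
\begin{equation}
\label{e:velocity}
u(\xi_e)=1,\qquad h^{(1)}(\xi_e)=0,\qquad\text{and}\qquad
h^{(2)}(\xi_e)=a(e)\ \text{ if }\ h^{(1)}=0.
\end{equation}

\section{Some results on the Nash problem}

Outside dimension 3, the problem was decided by Fern\'andez de Bobadilla and Pe
Pereira and by Ishii and Koll\'ar. We quote their theorems only as background.

\begin{thm}[\cite{FP}]
The Nash map of a surface is bijective.
\end{thm}

\begin{thm}[\cite{IK}]
For each $n\ge4$, the Nash map fails to be surjective for some variety of
dimension $n$.
\end{thm}

The divisor used in \cite{IK} is covered by lines, which makes its arcs deform.
It is not birationally ruled, which makes it essential. No surface has both
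properties, so in dimension 3 a different reason for being essential is needed.
De Fernex found one, and obtained the theorem that we reprove here.

\begin{thm}[\cite{dF}]
\label{t:main}
The Nash map fails to be surjective for some variety of dimension $3$. One can
take a hypersurface with a single singular point, for which surjectivity fails
in both the algebraic and the analytic setting.
\end{thm}

\section{First example}
\label{s:first}

Theorem~\ref{t:main} follows from the next statement, which is due to Koll\'ar
\cite{Kol} and Johnson and Koll\'ar \cite{JK}.

\begin{thm}
\label{t:first}
Let $m\ge5$ be odd. The Nash map of the hypersurface $X\subset\A^4$ given by
\[
xy=z^2-u^m
\]
is not surjective, either in the algebraic or in the analytic setting.
\end{thm}

\begin{proof}
The origin is the only singular point of $X$. Let
\[
U=\{ab=c^2-u^{m-4},\ a\ne0\}\subset\A^4,\qquad
\phi(a,b,c,u)=(u^2a,\,u^2b,\,u^2c,\,u).
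\]
Then $U$ is smooth, with coordinates $a,c,u$, and $\phi\colon U\to X$ is
birational. The surface $E=\{u=0\}$ is given by $ab=c^2$, $a\neq0$.

\medskip
\emph{The valuation $\val_E$ is not in the image of the Nash map.}
Otherwise, some Nash component has generic arc $\gamma=(u^2a,u^2b,u^2c,u)$,
where now $a,b,c,u\in K[[t]]$, the series $a$ is a unit, and $\ord_tu=1$. Put
\[
\zeta=(u-s^2)c+s^{m-2},\qquad
\Phi=\Big(u(u-s^2)a,\ \ u\,\frac{\zeta^2-u^{m-2}}{(u-s^2)a},\ \ u\zeta,\ \ u\Big).
\]
Modulo $u-s^2$ we have $\zeta^2\equiv s^{2(m-2)}\equiv u^{m-2}$, so the entries
of $\Phi$ lie in $tK[[s,t]]$. They satisfy the equation of $X$, and $\Phi$
reduces to $\gamma$ at $s=0$. But the first entry of $\Phi$ has order 1 in $t$,
while that of $\gamma$ has order 2. This contradicts Lemma~\ref{l:wedge}.

\medskip
\emph{The valuation $\val_E$ is essential.}
We use the following lemma. Its proof is modeled on the classical proof of
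Fermat's two-square theorem by Gaussian integers.

\begin{lem}
\label{l:norm}
Let $R=\CC[[u,v_1,v_2]]$, let $z\in R$, and let $k\ge1$. Every divisor of
$z^2-u^{2k+1}$ in $R$ has the form $f^2-ug^2$ with $f,g\in R$.
\end{lem}

\begin{proof}
Adjoin $w=\sqrt u$. The ring $S=R\oplus Rw=\CC[[w,v_1,v_2]]$ is again a power
series ring, so both $R$ and $S$ have unique factorization. The norm
$N(f+gw)=f^2-ug^2$ is multiplicative and sends non-units to non-units. Units of
$R$ are squares, hence norms. So it suffices to show that each prime factor
$\pi\in R$ of $z^2-u^{2k+1}$ is a norm up to a unit.

If $\pi$ were prime in $S$, it would divide one of $z\pm u^kw$. It would then
divide $u^k$ in $R$, and so be an associate of $u=w^2$, which is not prime in
$S$. Hence $\pi=\pi_1\pi_2$ for some non-units $\pi_1,\pi_2\in S$. Now
$\pi^2=N(\pi_1)N(\pi_2)$ shows that $N(\pi_1)$ is an associate of $\pi$.
\end{proof}

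Let $p\colon X'\to X$ be an algebraic or analytic resolution, and take $q$,
$\Gamma$ and $R$ as in Section~\ref{s:analytic}. By the lemma, $x=f^2-ug^2$ in
$R$. Since $x$ vanishes at $q$, we have $f(0)=0$, and so $x^{(1)}=-g(0)^2u$.
Then \eqref{e:velocity} gives $g(0)=0$. The same reasoning applies to $y$. Thus
there are linear forms $\alpha,\beta$ on $T_qX'$ such that
\[
x=\alpha^2+(\text{terms of degree}\ge3),\qquad
y=\beta^2+(\text{terms of degree}\ge3).
\]
Let $r$ be the dimension of the span of $u,\alpha,\beta$.

The functions $u,x,y$ vanish on $p^{-1}(O)$. So the tangent cone of $p^{-1}(O)$
at $q$ lies, as a set, in the linear space $u=\alpha=\beta=0$. A germ has the
same dimension as its tangent cone, and therefore
\[
\dim_qp^{-1}(O)\le 3-r.
\]
By \eqref{e:velocity}, the map $(a,b)\colon E\to\A^2$ sends $\Gamma$ into
\[
\big\{\big(\alpha(\xi)^2,\beta(\xi)^2\big)\ \big|\ \xi\in T_qX',\ u(\xi)=1\big\}.
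\]
This set is obtained by squaring the coordinates on an affine subspace of
$\A^2$ of dimension $r-1$. The map $(a,b)$ has finite fibers because $c^2=ab$
on $E$, and therefore
\[
\dim\Gamma\le r-1.
\]
The two bounds add up to 2, so $\val_E$ is essential by Lemma~\ref{l:center}.
\end{proof}

\section{Second example}
\label{s:second}

The proof of Theorem~\ref{t:main} is complete. We now turn to the two
hypersurfaces of \cite{dF},
\begin{equation}
\label{e:X}
X_\lambda:\quad(\lambda x_1^2+x_2^2+x_3^2)u+x_1^3+x_2^3+x_3^3+u^5+u^6=0,
\qquad\lambda\in\{0,1\}.
\end{equation}
The substitutions $x_j=uy_j$ and $x_j=u^2a_j$ give birational morphisms to
$X_\lambda$ from
\begin{align}
W:&\quad\lambda y_1^2+y_2^2+y_3^2+u^2+y_1^3+y_2^3+y_3^3+u^3=0,\label{e:W}\\
U:&\quad\lambda a_1^2+a_2^2+a_3^2+1+u(a_1^3+a_2^3+a_3^3+1)=0.\notag
\end{align}
These hypersurfaces are irreducible, since the polynomial in \eqref{e:W} is a
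sum of coprime forms of degrees 2 and 3. At a critical point of that polynomial
each variable is $0$ or $-2/3$, and the value is $4/27$ times the number of
nonzero variables. So the origin $P$ is the only singular point of $W$. On
$u=0$, the derivative of \eqref{e:X} with respect to $x_j$ is $3x_j^2$. Hence
$O$ is the only singular point of $X_\lambda$. The surface $E=\{u=0\}\subset U$
is a smooth irreducible affine quadric. It follows that $U$ is smooth, and we
are in the situation of Section~\ref{s:analytic}.

\begin{lem}
\label{l:notNash}
For $\lambda=0,1$, the valuation $\val_E$ is not in the image of the Nash map
of $X_\lambda$.
\end{lem}

\begin{proof}
Replace $y_2,y_3$ by the formal coordinates
$w_\pm=y_2\sqrt{1+y_2}\pm iy_3\sqrt{1+y_3}$. Then \eqref{e:W} becomes
$w_+w_-=H(y_1,u)$, where $H=-(\lambda y_1^2+y_1^3+u^2+u^3)$. Let
$\sigma,\tau\in s\CC[[s]]$ parametrize a branch of the plane curve $H=0$ at the
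origin, so that $H(\sigma,\tau)=0$. We have $\tau\ne0$, because
$H(y_1,0)\neq0$.

Suppose that the generic arc $\gamma$ of a Nash component defines $\val_E$.
Along $\gamma$ we have $\ord_tu=1$ and $y_j=ua_j$ with $a_j\in K[[t]]$. Also
$w_+=ua$ with $a$ a unit, since $a_2+ia_3$ does not vanish identically on $E$.
Keep $u$ fixed, and deform the other coordinates to
\[
w_+=(u-\tau)a,\qquad y_1=(u-\tau)a_1+\sigma,\qquad w_-=H(y_1,u)/w_+.
\]
The last expression lies in $K[[s,t]]$, because $H(y_1,u)\equiv H(\sigma,\tau)=0$
modulo $u-\tau$. At $s=0$ we get back the coordinates of $\gamma$. In
particular $w_+$ and $w_-$ have no constant term, so they determine
$y_2,y_3\in K[[s,t]]$. Since $t$ does not divide $w_+$, it does not divide both
$y_2$ and $y_3$. Thus one of $uy_2,uy_3$ has order 1 in $t$, and
$\Phi=(uy_1,uy_2,uy_3,u)$ contradicts Lemma~\ref{l:wedge}.
\end{proof}

\begin{thm}[{\cite[Theorem~6.1]{dF}}]
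\label{t:second}
The Nash map of $X_0$ is not surjective, either in the algebraic or in the
analytic setting.
\end{thm}

\begin{proof}
It remains to see that $\val_E$ is essential. Let $p$ be a resolution of either
kind, and take $q$, $\Gamma$ and $R$ as in Section~\ref{s:analytic}.

We first show that the linear forms $\ell_j=x_j^{(1)}$ vanish. By
\eqref{e:velocity}, $u$ is not in their span. The part of degree 3 of
\eqref{e:X} therefore gives
\[
\ell_2^2+\ell_3^2=0\qquad\text{and}\qquad\ell_1^3+\ell_2^3+\ell_3^3=0.
\]
So $\ell_3=\pm i\ell_2$, and $\ell_1$ is also a multiple of $\ell_2$. Suppose
that $\ell_2\neq0$. One of $x_2\pm ix_3$ has linear part $2\ell_2$. The
quotient of $R$ by this element is a power series ring in which $u$ has order
1, each $x_j$ has order at least 2, and $u^5+u^6=-(x_1^3+x_2^3+x_3^3)$. The two
sides have different orders, a contradiction.

The part of degree 5 of \eqref{e:X} now gives
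\[
\big(x_2^{(2)}+ix_3^{(2)}\big)\big(x_2^{(2)}-ix_3^{(2)}\big)=-u^4,
\]
so $x_2^{(2)}$ and $x_3^{(2)}$ are multiples of $u^2$. By \eqref{e:velocity},
$a_2$ and $a_3$ are constant on $\Gamma$, and $\dim\Gamma\le1$. If
$\dim_qp^{-1}(O)\le1$, then Lemma~\ref{l:center} applies.

Otherwise the ideal $(x_1,x_2,x_3,u)\subset R$ has height one, so it equals the
prime ideal $(u)$. Then the $y_j=x_j/u$ lie in $R$ and satisfy \eqref{e:W}. In
$R/(u)$, the elements $y_2,y_3$ have order at least 2. Hence $y_1^3$ has order
at least 4, and $y_1$ has order at least 2. This says that $x_1^{(2)}$ is a
multiple of $u^2$ too. So $\Gamma$ is a point, and Lemma~\ref{l:center} applies
again.
\end{proof}

\section{Third example}
\label{s:third}

For $X_1$ the answer depends on the setting, so an argument that treats both
settings alike cannot suffice. For completeness we include a proof. Apart from
its use of Lemma~\ref{l:notNash} and a direct verification of factoriality, it
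is de Fernex's argument.

\begin{thm}[{\cite[Theorem~5.1]{dF}}]
\label{t:third}
The Nash map of $X_1$ is surjective in the analytic setting, but not in the
algebraic setting.
\end{thm}

\begin{proof}
Write $X=X_1$, and let $Y$ be its blow-up at $O$. Then $W$ is a chart of $Y$.
The exceptional divisor $F$ is the irreducible cubic surface
$(x_1^2+x_2^2+x_3^2)u+x_1^3+x_2^3+x_3^3=0$ in $\PP^3$. Its plane section $u=0$
is smooth, so $Y$ is smooth outside $W$. Thus the only singularity of $Y$ is
the ordinary double point $P$.

An ordinary double point has a small analytic resolution, and this gives a
resolution of $X^\an$. Its fiber over $O$ is the preimage of the Cartier
divisor $F$. The fiber has pure dimension 2 and is the union of
$F\smallsetminus\{P\}$ and a curve, so it is irreducible. Hence $X^\an$ has at
most one essential valuation. There is at least one Nash component, so the Nash
map of $X^\an$ is surjective.

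For the algebraic statement, we first check that the coordinate ring $A$ of $W$
is factorial. We use Nagata's criterion \cite[Theorem~20.2]{Mat}: a Noetherian
domain is factorial if it becomes so after inverting some prime elements. Write
\eqref{e:W} as $Q+G=0$, with $Q$ quadratic and $G$ cubic. The element $u\in A$
is prime, because $Q$ and $G$ remain coprime modulo $u$. The gradients of $Q$
and $G$ are dependent only where all nonzero coordinates are equal, and no such
point of $\PP^3$ lies on $Q=0$. So $Q=G=0$ is a smooth complete intersection
curve in $\PP^3$. Its homogeneous coordinate ring $A/(Q)$ is therefore a
domain, and $Q$ is prime in $A$. Finally, put $z_j=y_j/u$. Solving the equation
gives $u=-Q(z,1)/G(z,1)$, so $A[1/(uQ)]$ is the localization of
$\CC[z_1,z_2,z_3]$ at $Q(z,1)G(z,1)$. This ring is factorial, and hence so is
$A$.

Write $k_E$ for the discrepancy of $E$; see \cite[Section~2.3]{KM}. The blow-up
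of $Y$ at $P$ is smooth and has $U$ as a chart. Adjunction gives $K_{Y/X}=0$
and $k_E(X)=k_E(Y)=1$. So $X$ is canonical and $Y$ is terminal.

Suppose that, on some algebraic resolution $p\colon X'\to X$, the center $C$ of
$\val_E$ is not a component of $p^{-1}(O)$. Then $\codim C\ge2$, the divisor
$K_{X'/X}$ is effective, and
\[
1=k_E(X')+\val_E(K_{X'/X})\ge\codim C-1+\val_E(K_{X'/X}).
\]
So $C$ is a curve, and we can choose $q\in\psi(E^\circ)$ outside the support of
$K_{X'/X}$. Since $C$ is not a component, $\dim_qp^{-1}(O)=2$. As in the proof
of Theorem~\ref{t:second}, it follows that $u$ divides each $x_j$ in
$\cO_{X',q}$. Thus $(y_1,y_2,y_3,u)$ defines a birational morphism
$\mu\colon V\to W$ on an affine neighborhood $V$ of $q$, which we take disjoint
from the support of $K_{X'/X}$. It sends $C\cap V$ to $P$. It contracts no
divisor, because $K_{V/W}=0$ and $W$ is terminal.

Write a regular function on $V$ as $f/g$, with $f,g\in A$ coprime. The zero
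locus of $g$ in $V$ is mapped into $f=g=0$, which has codimension at least 2 in
$W$. So that locus is empty, and $g(P)\ne0$. Hence every regular function on
the affine variety $V$ is constant on the curve $C\cap V$, which is absurd.
Therefore $\val_E$ is essential in the algebraic setting, and
Lemma~\ref{l:notNash} finishes the proof.
\end{proof}

\section{The proofs of de Fernex and of Johnson--Koll\'ar}

The closest earlier proof of Theorem~\ref{t:main} is that of \cite{JK}, which
builds on \cite{Kol}. The hypersurfaces and the valuation of
Section~\ref{s:first} are theirs, and the singularities were already examined
by Nash \cite{Na}.

To prove that the valuation is essential, Johnson and Koll\'ar follow
\cite{dF}. They resolve $X$ by repeated blow-ups, compute discrepancies, and
show that only one divisor centered at $O$ has discrepancy 1. They then lift a
given resolution to the blow-up of $X$ near the center of the valuation. The
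conclusion rests on the analytic factoriality of $X$ and of its blow-up, which
is quoted from a computation of local class groups, and on a purity lemma for
exceptional loci, which has separate proofs in the two settings. The same
method is used in Chen's extension to singularities of type $cA/r$ \cite{Ch}.
In Section~\ref{s:first}, all of these steps are replaced by
Lemma~\ref{l:norm} and the two dimension bounds that follow it. In
Section~\ref{s:second}, the one step kept from the corresponding argument of
\cite{dF} is the division by $u$ when the fiber has dimension 2.

On the side of arcs, the idea of moving an arc off the singular point of the
blow-up goes back to Ishii and Koll\'ar \cite{IK}. De Fernex applies their
lemma to $X_1$, and reaches $X_0$ by a degeneration controlled by jet schemes
and minimal log discrepancies. Johnson and Koll\'ar deform arbitrary arcs on
$xy=f$ by distributing Newton--Puiseux roots between $x$ and $y$. Our wedges
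are explicit deformations of this last kind, in which a single root of $x$
moves. This is enough because we only have to exclude one valuation. The paper
\cite{JK} also determines all Nash components and all essential valuations of
$xy=z^2-u^m$. Theorem~\ref{t:main} does not require this, and we have not
reproved it.

\end{document}
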